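# Sharp bounds on modified scaling in $k$-essence for an arbitrary dark energy–dark matter interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scherrer, and de Putter and Linder, found that a non-interacting $k$-essence field with Lagrangian $V_0F(X)$ obeys $XF_X^2=Ca^{-6}$. Chatterjee, Jana and Bandyopadhyay computed the factor $S=a^6XF_X^2/C$ by which a power-law energy exchange with dark matter modifies this relation. Here we determine which modifications are possible at all. For any expansion history and any prescribed band of dark matter densities, we obtain the exact range of $S(a_2)/S(a_1)$ over all interactions and all stable Lagrangians with sound speed at most $v$. If the pressure is not monotonic, the two-parameter family of power-law interactions collapses to at most a curve. When the exchange comes from a field-dependent dark matter mass, the slope of $S$ fixes the strength $\alpha$ of the fifth force. We prove the sharp inequality $1-j\le\frac{3}{16}v^2\alpha\,\Omega_{\rm dm}^2$, where $j$ is the jerk parameter, for any number of purely kinetic fields. The inverted scaling $XF_X^2\propto a^{6}$ saturates it.

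## 1 Introduction

Supernova distances established that the cosmic expansion accelerates [1,2]. The DESI measurements, combined with other probes, favour a dark energy (DE) whose effective equation of state $w$ rises through $-1$ at low redshift [3]. In $k$-essence models [4,5] the acceleration is driven by a non-canonical kinetic term. An exchange of energy with dark matter (DM) enlarges the set of possible histories and can make a healthy field look phantom [6]. We study these two ingredients together, for a Lagrangian $V_0F(X)$ with constant $V_0$.

Without interaction, such a field obeys $XF_X^2=Ca^{-6}$ [7,8]. De Putter and Linder [8] used this relation to decide which histories come from a single-valued, stable $F$. Diffusive interactions were added in [9], and field–fluid couplings in [10]. The work closest to ours is that of Chatterjee, Jana and Bandyopadhyay [11]. They took a source term $Q=Q_0a^k$, wrote the modification of the scaling as an integral over a history fitted to supernovae, and restricted $(k,Q_0)$ by positivity of the densities. This covers one family of interactions, and it does not test whether the resulting curves belong to any function $F(X)$.

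Two recent results constrain interacting models more broadly. Beltrán Jiménez et al. [12] showed that a stable fluid–superfluid medium with an exact shift symmetry cannot cross from $w<-1$ to $w>-1$. Sapone and Arratia [13] found the least coupling that allows this crossing for a canonical field with an arbitrary potential. Neither covers a general purely kinetic field whose shift symmetry is broken by its coupling to DM.

In this paper we leave both $F$ and $Q$ arbitrary and obtain two main results. The first is the exact range of the modified scaling between any two epochs. Its derivation uses extremal equations of state, an idea from the theory of dense matter [14,15]. The additional feature here is that a cosmological history can visit the same pressure several times. The second is a sharp lower bound on the DM fifth force in terms of the jerk parameter. It gives the greatest rate at which $w$ can rise for a given force, whatever the kinetic function.

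Sec. 2 lists the inputs taken from the expansion history, and Sec. 3 describes the field. Sec. 4 parametrises all interacting models and applies this to the power-law source. The range of the scaling is derived in Sec. 5 and the fifth-force bound in Sec. 6. We conclude in Sec. 7.

## 2 Cosmological parameters from the expansion history

We consider a flat FRW universe on an interval $a_i\le a\le1$, with $H>0$ twice continuously differentiable. Radiation is neglected, and baryons are separately conserved dust. A prime denotes $d/d\ln a$, and a label $0$ denotes the value at $a=1$. With $M$ the reduced Planck mass, we put $\rho_c=3M^2H^2$ and $\Omega_i=\rho_i/\rho_c$.

The Friedmann equations fix the density, pressure and enthalpy of the total dark fluid:

$$\rho=\rho_c-\rho_b,\qquad p=-M^2(2\dot H+3H^2),\qquad D\equiv\rho+p,\qquad \rho'=-3D. \tag{1}$$

In terms of $q=-\ddot a/(aH^2)$ and the jerk $j=\dddot a/(aH^3)=1+(\ddot H+3H\dot H)/H^3$,

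$$D+\rho_b=\tfrac23(1+q)\rho_c,\qquad p'=\tfrac23(1-j)\rho_c. \tag{2}$$

An observer who assumes no interaction subtracts a term proportional to $a^{-3}$ from $\rho$ and calls the remainder $\rho_{\rm eff}$. With $w=p/\rho_{\rm eff}$,

$$p'=\rho_{\rm eff}\,[\,w'-3w(1+w)\,]. \tag{3}$$

We encode any further knowledge of the DM density in a band

$$\rho_1(a)<\rho_{\rm dm}(a)<\rho_2(a),\qquad 0\le\rho_1<\rho_2\le D, \tag{4}$$

with continuous edges. A ghost-free field has positive enthalpy, so the restriction $\rho_2\le D$ loses nothing. The choice $\rho_1=0$, $\rho_2=D$ assumes only that $\rho_{\rm dm}$ is positive.

## 3 $k$-essence with a field-independent potential

Let $P(X)=V_0F(X)$, with $X=\frac12\dot\phi^2>0$ for a homogeneous field. Define

$$\mu=\sqrt{2X},\qquad n=\frac{dP}{d\mu}=\mu P_X,\qquad h=\mu n .$$

Then $p_{\rm de}=P$ and $\rho_{\rm de}=h-P$. Thus $h$ is the enthalpy of the field, and $d\rho_{\rm de}=\mu\,dn$. The sound speed is given by [16]

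$$c_s^2=\frac{P_X}{P_X+2XP_{XX}}=\frac{d\ln\mu}{d\ln n}.$$

Since $n^2=2V_0^2XF_X^2$, the modification of the scaling is

$$S(a)\equiv\frac{XF_X^2}{Ca^{-6}}=\left(\frac{a^3n}{n_0}\right)^2,\qquad C=XF_X^2\big|_{a=1}. \tag{5}$$

Fix a number $v>0$. We call a Lagrangian *admissible* if it is $C^2$ on the range of $X$ traversed and satisfies $P_X>0$ and $0<c_s^2\le v^2$ there. This excludes ghosts and gradient instabilities. The choice $v=1$ also excludes superluminal propagation.

An admissible $P$ increases with $\mu$, so the pressure $x=P$ can serve as the independent variable. From $dx=n\,d\mu$ and $dh=\mu\,dn+n\,d\mu$ we get

$$\frac{d\ln\mu}{dx}=\frac1h,\qquad h_x=1+\frac1{c_s^2},\qquad \frac{d\ln n}{dx}=\frac{h_x-1}{h}. \tag{6}$$

An admissible Lagrangian therefore defines a $C^1$ function $h(x)$ with

$$h>0,\qquad h_x\ge\gamma\equiv1+v^{-2}. \tag{7}$$

Conversely, given such a function, put

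$$X(x)=X_0\exp\left(2\int_{p_0}^{x}\frac{dy}{h(y)}\right). \tag{8}$$

This is $C^2$ with positive derivative. Its inverse $P(X)$ has $2XP_X=h$, and is admissible by (6). The constant $X_0$ only rescales $\phi$. This is the known equivalence of purely kinetic $k$-essence with a barotropic fluid [17].

## 4 Framework of the interacting dark sector

DM is pressureless, and the two components obey

$$\dot\rho_{\rm dm}+3H\rho_{\rm dm}=Q,\qquad \dot\rho_{\rm de}+3Hh=-Q, \tag{9}$$

where $Q$ is any continuous function along the solution. The second equation reads $\mu(\dot n+3Hn)=-Q$. Together with (5) and $p'=c_s^2\rho_{\rm de}'$, it gives

$$\sigma\equiv\frac{d\ln S}{d\ln a}=-\frac{2Q}{Hh},\qquad p'=\tfrac12c_s^2h\,(\sigma-6). \tag{10}$$

For $Q=Q_0a^k$, the integral of the first identity is the scaling relation of [11].

### 4.1 All models with a given history

The whole pressure is carried by the field, so $P(X(a))=p(a)$ and

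$$\rho_{\rm dm}(a)=D(a)-h(p(a)). \tag{11}$$

Conversely, take any $h(x)$ obeying (7) on the range of $p$. Define $P$ by (8), $\rho_{\rm dm}$ by (11), and $Q$ by the first of Eqs. (9). The second then follows from $\rho'=-3D$, and the Friedmann equations hold by (1).

The models with a given history thus correspond to the functions obeying (7). This freedom is a form of the dark degeneracy [18]. Integrating (6) gives the scaling relation in a form that does not contain $Q$:

$$\frac{S(a_2)}{S(a_1)}=\left(\frac{a_2}{a_1}\right)^6e^{2\Phi[h]}, \tag{12}$$

where, with $x_1=p(a_1)$ and $x_2=p(a_2)$,

$$\Phi[h]=\ln\frac{h(x_2)}{h(x_1)}-\int_{x_1}^{x_2}\frac{dx}{h}, \tag{13}$$

or equivalently

$$\Phi[h]=\int_{x_1}^{x_2}\frac{h_x-1}{h}\,dx. \tag{14}$$

In particular, two epochs of equal pressure have $S(a_2)/S(a_1)=(a_2/a_1)^6$, whatever $F$ and $Q$ may be.

### 4.2 A prescribed source term

If $Q$ and $\rho^0_{\rm dm}$ are prescribed, then $h=D-\rho_{\rm dm}$ is a known function of $a$. An admissible Lagrangian exists exactly when this is a function of $p$ obeying (7). When $p'$ never vanishes, Eq. (9) turns this condition into

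$$h>0,\qquad -\frac{3h+Q/H}{p'}\ge\frac1{v^2}\qquad\text{at every epoch}. \tag{15}$$

For the power law $Q=Q_0a^k$,

$$\rho_{\rm dm}=\rho_{\rm dm}^0a^{-3}-Q_0B_k(a),\qquad B_k(a)=a^{-3}\int_a^1\frac{s^{k+2}}{H(s)}\,ds .$$

The conditions (15) are linear in $Q_0$, so at fixed $k$ they select an interval, which may be empty.

Suppose instead that $p(a_1)=p(a_2)$ for some $a_1<a_2$. Then $\rho_{\rm de}$ also takes equal values at these epochs. Since $B_k$ is strictly decreasing for $a\le1$, this forces

$$Q_0=\frac{\rho_{\rm dm}^0\,(a_1^{-3}-a_2^{-3})-\rho(a_1)+\rho(a_2)}{B_k(a_1)-B_k(a_2)}. \tag{16}$$

A non-monotonic pressure therefore leaves at most one $Q_0$ for each $k$.

This case occurs for the benchmark history of [11]. In units of the present dark density, the polynomial printed there gives $p=-0.738$, $-0.746$ and $-0.710$ at $a=0.5$, $0.6$ and $1$. The two-dimensional allowed region of [11] thus reduces to at most a curve.

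With the value $\rho_{\rm dm}^0=0.268$ adopted there, no point survives. The printed fits give $h_0=1.01-0.71-0.268=0.032$, whereas (7) requires $h_0>\gamma\,[p(1)-p(0.6)]$, which is $0.073$ for $v=1$. These statements concern the benchmark curve with its rounded coefficients, and are not an exclusion by the supernova data.

## 5 Exact range of the modified scaling

We now find all values of (12) compatible with the band (4). The case of equal pressures was settled above, so we label the two epochs such that $x_1<x_2$. Either may be the earlier one.

### 5.1 Envelopes of the enthalpy

Let $J$ be the range of $p$, and write $g(x)=h(x)-\gamma x$. The slope condition in (7) says that $g$ is non-decreasing. For $x\in J$ define

$$g_+(x)=\min_{a:\,p(a)\ge x}\,[D-\rho_1-\gamma p](a),\qquad g_-(x)=\max_{a:\,p(a)\le x}\,[D-\rho_2-\gamma p](a), \tag{17}$$

and put $h_\pm=g_\pm+\gamma x$. These functions depend only on the history, the band and $v$.

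Both $g_\pm$ are non-decreasing, and $h_-\ge0$ because $\rho_2\le D$. They may jump, but $g_+$ is continuous from the left. Indeed, if $x_m\uparrow x$, a subsequence of the minimising epochs converges to an epoch with $p\ge x$. Hence $\lim g_+(x_m)\ge g_+(x)$, and monotonicity gives equality. In the same way, $g_-$ is continuous from the right.

By (11), the band requires $D-\rho_2-\gamma p<g(p)<D-\rho_1-\gamma p$ at every epoch. For non-decreasing $g$, this is equivalent to

$$g_-<g<g_+\quad\text{on }J. \tag{18}$$

Call $g$ *allowed* if it is $C^1$, non-decreasing and obeys (18). The allowed functions form a convex set and, by Sec. 4.1, describe exactly the admissible models in the band. They can exist only if $g_-<g_+$ on $J$, which we assume from now on.

To construct them, extend $g_\pm$ by constants beyond $J$ and set

$$g_+^\epsilon(x)=\frac1\epsilon\int_{x-\epsilon}^{x}g_+(y)\,dy,\qquad g_-^\epsilon(x)=\frac1\epsilon\int_x^{x+\epsilon}g_-(y)\,dy .$$

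These are continuous and non-decreasing. By the one-sided continuity, $g_+^\epsilon\uparrow g_+$ and $g_-^\epsilon\downarrow g_-$ pointwise as $\epsilon\downarrow0$. The open sets on which $g_-^\epsilon<g_+^\epsilon$ therefore increase and cover the compact interval $J$. So this inequality holds on all of $J$ for small $\epsilon$.

Now let $g$ be continuous and non-decreasing, with $g_-^\epsilon\le g\le g_+^\epsilon$. For $0<\delta<1$, the function $(1-\delta)g+\frac\delta2(g_-^\epsilon+g_+^\epsilon)$ lies strictly between $g_-^\epsilon$ and $g_+^\epsilon$. So do its Bernstein polynomials of high degree, since they converge uniformly, and they are also non-decreasing. Hence **every such $g$ is a uniform limit of allowed functions**. In particular, allowed functions exist.

### 5.2 Upper limit

The expression (13) decreases with $h(x_1)$, and increases with $h(x_2)$ and with the interior values of $h$. Thus (18) gives

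$$\Phi[h]<\Phi_+\equiv\ln\frac{h_+(x_2)}{h_-(x_1)}-\int_{x_1}^{x_2}\frac{dx}{h_+}, \tag{19}$$

where $\Phi_+=\infty$ if $h_-(x_1)=0$.

To approach this value, let $\chi$ rise continuously and monotonically from $0$ for $x\le x_1$ to $1$ for $x\ge x_1+\epsilon$. Take $g=(1-\chi)g_-^\epsilon+\chi g_+^\epsilon$, which is non-decreasing because $g_+^\epsilon>g_-^\epsilon$. As $\epsilon\to0$, we have $h(x_1)\to h_-(x_1)$ and $h\to h_+$ on $(x_1,x_2]$.

If $h_-(x_1)>0$, dominated convergence gives $\Phi\to\Phi_+$. If $h_-(x_1)=0$, Eqs. (7) and (14) give $\Phi\ge(1-\gamma^{-1})\ln[h(x_2)/h(x_1)]$ for the allowed approximants, and this is unbounded. In both cases $\Phi_+$ is the supremum over allowed functions.

### 5.3 Lower limit

Put $y_*=g_+(x_1)$, and define on $[x_1,x_2]$

$$h_*(x)=\max\{\,h_+(x_1)+\gamma(x-x_1),\ h_-(x)\,\}.$$

For an allowed $g$, let $\tilde h=\max(g,y_*)+\gamma x$. This function is Lipschitz, with $\gamma\le\tilde h_x\le h_x$ almost everywhere. It satisfies $\tilde h\ge h$, strictly near $x_1$. Eq. (14) therefore gives $\Phi[h]>\Phi[\tilde h]$.

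Moreover $\tilde h\ge h_*$, with equality at $x_1$. Eq. (13) therefore gives $\Phi[\tilde h]\ge\Phi_-$, and so

$$\Phi[h]>\Phi_-\equiv\ln\frac{h_*(x_2)}{h_+(x_1)}-\int_{x_1}^{x_2}\frac{dx}{h_*}. \tag{20}$$

To approach this value, take $g=\max\{g_-^\epsilon,\min(y_*,g_+^\epsilon)\}$. The corresponding $h$ tends pointwise to $h_*$ on $[x_1,x_2]$ and stays bounded away from zero there. Hence $\Phi_-$ is the infimum.

Finally, $\Phi$ is continuous along the segment joining any two allowed functions, so it takes every intermediate value. We have proved the following.

> **Result 1.** Admissible models with the given history and band exist if and only if $h_-<h_+$ on $J$. In that case, for $p(a_1)<p(a_2)$, the values of the scaling ratio over all admissible Lagrangians and all interactions fill exactly the interval
> $$\left(\frac{a_2}{a_1}\right)^6e^{2\Phi_-}<\frac{S(a_2)}{S(a_1)}<\left(\frac{a_2}{a_1}\right)^6e^{2\Phi_+}. \tag{21}$$

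### 5.4 A closed form

Suppose that $j\ge1$, so that the pressure never rises. Fix $\rho^0_{\rm dm}$, and with it $h_0=D_0-\rho_{\rm dm}^0$, and assume only $\rho_{\rm dm}>0$. We compare an epoch $a<1$ with the present, so that $x_1=p_0$ and $x_2=p(a)$.

Eq. (7) gives $h\ge h_{\rm lin}\equiv h_0+\gamma(x-p_0)$, which bounds (13) from below. For an upper bound we use $h<D$ and $dp/D=d\ln(a^3D)$, which follows from (1). These give

$$\int_{p_0}^{p(a)}\frac{dx}{h}\ge\ln\frac{a^3D(a)}{D_0}.$$

Inserting both estimates in (12), we find

$$a^6\left[1+\gamma\,\frac{p(a)-p_0}{h_0}\right]^{2/(1+v^2)}\le S(a)<\left(1+\frac{\rho_{\rm dm}^0}{h_0}\right)^2. \tag{22}$$

The ceiling depends only on present-day quantities, and no interaction can exceed it.

Both bounds are optimal whenever the total dark fluid has $0<dp/d\rho\le v^2$, that is, $dD/dp\ge\gamma$. In that case $h_{\rm lin}<D$, and $h_{\rm lin}$ attains the lower bound. The upper bound is approached by $h=(1-\chi)h_{\rm lin}+\chi(D-\delta)$, as $\delta\downarrow0$ and a smooth $\chi$ steepens to a step at $p_0$.

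## 6 Modified scaling and the fifth force

### 6.1 Realisation by an action

Give the DM particles a mass $m(\phi)$, so that the dark action is

$$\int d^4x\sqrt{-g}\,P-\sum_{\rm particles}\int m(\phi)\,d\tau. \tag{23}$$

Its background equations are (9), with $Q=\rho_{\rm dm}\,d\ln m/dt$. In any model of Sec. 4 with $\rho_{\rm dm}>0$, the field $\phi=\int\mu\,dt$ is strictly monotonic. We may therefore define $m(\phi(t))\propto a^3\rho_{\rm dm}(t)$. Every such model then follows from (23), and Result 1 remains sharp among covariant theories.

For the rest of this section we allow any number of fields, with arbitrary smooth $m(\phi^I)$ and $P(X^{IJ})$, where $X^{IJ}=\frac12\nabla_\nu\phi^I\nabla^\nu\phi^J$. Define

$$Z_{IJ}=\frac{\partial P}{\partial X^{IJ}},\qquad n_I=Z_{IJ}\dot\phi^J,\qquad K_{IJ}=\frac{\partial n_I}{\partial\dot\phi^J},\qquad b_I=\rho_{\rm dm}\frac{\partial\ln m}{\partial\phi^I}.$$

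The field equations are $\nabla_\nu(Z_{IJ}\nabla^\nu\phi^J)=-b_I$. On the background they give

$$K\ddot\phi=-3Hn-b,\qquad \dot p=n\cdot\ddot\phi. \tag{24}$$

The two-derivative part of the Lagrangian for field fluctuations is

$$\tfrac12K_{IJ}\,\delta\dot\phi^I\delta\dot\phi^J-\tfrac1{2a^2}Z_{IJ}\,\nabla\delta\phi^I\cdot\nabla\delta\phi^J .$$

Admissibility now means that $K$ and $Z$ are positive definite and that the squared sound speeds, which are the eigenvalues of $K^{-1}Z$, are at most $v^2$. The last condition is equivalent to

$$K^{-1}\le v^2Z^{-1}. \tag{25}$$

Consider the standard quasi-static regime, well inside the sound horizons and Compton lengths. A DM contrast $\delta_{\rm dm}$ sources

$$a^{-2}Z\,\nabla^2\delta\phi=b\,\delta_{\rm dm},\qquad a^{-2}\nabla^2\Psi=\frac{\rho_{\rm dm}\delta_{\rm dm}}{2M^2},$$

and DM particles move in the potential $\Psi+b\cdot\delta\phi/\rho_{\rm dm}$. They therefore attract each other with $G_{\rm eff}=G(1+\alpha)$, where

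$$\alpha=\frac{2M^2}{\rho_{\rm dm}^2}\;b\cdot Z^{-1}b. \tag{26}$$

For one field this is the known strength $2\beta^2/P_X$, with $\beta=M\,d\ln m/d\phi$ [19,20]. We take (26) as the definition of $\alpha$, so no approximation enters the relations below.

### 6.2 The bound

For one field, $Q=b\dot\phi$ and $h=P_X\dot\phi^2$. Eqs. (10) and (26) then give

$$\alpha=\frac{\rho_c\,h\,\sigma^2}{6\rho_{\rm dm}^2}.$$

If $j<1$, Eqs. (2) and (10) show that $\sigma>6$, and eliminating $h$ yields

$$c_s^2\,\alpha\,\Omega_{\rm dm}^2=\frac29\,(1-j)\,\frac{\sigma^2}{\sigma-6}. \tag{27}$$

The last factor has its minimum, $24$, at $\sigma=12$. A rising pressure thus requires a force that no choice of $F$ can remove.

The same bound holds for any number of fields. Completing the square in (24),

$$\dot p=\frac{b\cdot K^{-1}b}{12H}-3H\left(n+\frac b{6H}\right)\cdot K^{-1}\left(n+\frac b{6H}\right)\le\frac{v^2\,b\cdot Z^{-1}b}{12H},$$

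where we used (25). By (26), this says $p'\le v^2\alpha\,\Omega_{\rm dm}^2\,\rho_c/8$.

To see that the constant cannot be improved, take one field with $P=\lambda\mu^\gamma-\Lambda$ and $\lambda>0$, for which $c_s=v$. Eqs. (9) are solved by

$$n\propto a^3,\qquad h=h_0a^{3(1+v^2)},\qquad Q=-6Hh,\qquad \rho_{\rm dm}=Aa^{-3}-\frac{2h}{2+v^2}.$$

Here $H$ is given by the Friedmann equation and $m(\phi)$ by Sec. 6.1, on any interval where $\rho_{\rm dm}$ and $\rho_c$ are positive. This solution has $p'=3v^2h$ and $\alpha\,\Omega_{\rm dm}^2=24h/\rho_c$, so equality holds at every epoch. The constants $h_0$, $A$ and $\Lambda$ can be chosen to give any positive present values of $\alpha$ and $\Omega_{\rm dm}$. Using (2) and (3), we arrive at our second result.

> **Result 2.** For any number of admissible purely kinetic fields and any mass function $m(\phi^I)$, every expanding solution satisfies
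> $$1-j\le\frac3{16}\,v^2\alpha\,\Omega_{\rm dm}^2. \tag{28}$$
> Equivalently, wherever $\rho_{\rm eff}>0$,
> $$w'\le3w(1+w)+\frac{v^2\alpha\,\Omega_{\rm dm}^2}{8\,\Omega_{\rm eff}}. \tag{29}$$
> The constant is optimal. For one field, equality holds when $c_s=v$ and $XF_X^2\propto a^{6}$.

At $\alpha=0$, Eq. (29) reduces to the boundary $w'=3w(1+w)$ of [8]. It then forbids crossing $w=-1$ from below, as found in [12] for shift-symmetric media. For $\alpha>0$ the crossing is possible, and (29) gives its greatest rate.

### 6.3 Size of the effect

For $v=1$ and $\Omega_{\rm dm}\le0.27$, a fifth force below ten per cent of gravity requires $j>0.998$.

The DM density can also be eliminated. The fields have enthalpy $\dot\phi\cdot Z\dot\phi\ge0$, so (2) gives $\Omega_{\rm dm}\le\frac23(1+q)$. Hence

$$v^2\alpha\ge\frac{12\,(1-j)}{(1+q)^2}, \tag{30}$$

whose right side depends on the expansion history alone.

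For $w=w_0+w_a(1-a)$, the present values are

$$1-j=\tfrac32(1-\Omega_m)\,[-w_a-3w_0(1+w_0)],\qquad 1+q=\tfrac32\,[1+(1-\Omega_m)w_0].$$

Substituting the DESI DR2 posterior means quoted in Table I of [13] gives:

| Supernova sample | $w_0$ | $w_a$ | $\Omega_m$ | $1-j$ | $1+q$ | Lower bound on $v^2\alpha$ |
|---|---|---|---|---|---|---|
| Pantheon+ | $-0.845$ | $-0.570$ | $0.311$ | $0.995$ | $0.627$ | $30$ |
| DESY5 | $-0.758$ | $-0.820$ | $0.319$ | $1.400$ | $0.726$ | $31$ |
| Union3 | $-0.674$ | $-1.057$ | $0.327$ | $1.732$ | $0.820$ | $30$ |

The last column is rounded down. On the same backgrounds, a canonical field with a free potential needs only $\alpha\simeq0.004$–$0.007$ [13]. Without a potential, subluminal fields would need a force at least thirty times stronger than gravity. This is a necessary condition for the central $w_0w_a$ curves, and it does not replace a likelihood analysis.

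## 7 Conclusion

We have determined how far an interaction with dark matter can modify the scaling relation of purely kinetic $k$-essence. For any history and any band of DM densities, the attainable ratios of $S$ form the interval (21), whose endpoints are explicit integrals of two envelopes. For a non-increasing pressure they obey the closed bounds (22). Each attainable value comes with a Lagrangian (8) and a covariant action (23). For the power-law source of [11], the existence of a stable $F$ imposes the further conditions (15) or (16).

When the interaction comes from a field-dependent mass, the slope of the modified scaling determines the fifth force. This leads to the sharp inequality (28), which holds for any number of fields. It ties a measurement of $j<1$ to a minimum violation of the equivalence principle in the dark sector.

Stability here means the absence of ghost and gradient instabilities, with $F_X$ and $c_s^2$ strictly positive. Result 1 holds for every form of energy transfer. Result 2 assumes that the fields have no potential and couple to DM only through its mass. Derivative couplings, such as the entrainment included in [12], lie outside its scope.
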